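\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\advance\textwidth30mm \advance\hoffset-14mm
\advance\textheight30mm \advance\voffset-18mm
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand\sign{\operatorname{sign}}
\newcommand\PW{\mathit{PW}}
\newcommand\Ld{\mathcal L^*}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Asymptotics of the Nikolskii constant]{A Short Proof of the
Asymptotics of the Multidimensional Nikolskii Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gorbachev's formula
\[
\Ld(d)=\Bigl(\frac\pi2+o(1)\Bigr)2^{-d},\quad d\to\infty,
\]
for the normalized $L^1$ Nikolskii constant in $\mathbb R^d$. The lower bound
comes from an average of products of two Bessel functions and requires no
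analysis at the turning point. For the upper bound, we integrate an arbitrary
admissible function against a square wave. The first harmonic is given by
Cauchy's formula, and one shift of the contour shows that the others are
negligible. No information about the extremal function is used.
\end{abstract}

\keywords{Nikolskii constant, Paley--Wiener space, Hardy space, Bessel
functions, asymptotics with respect to dimension}

\subjclass[2020]{Primary 41A17, 41A44; Secondary 30D15, 33C10}

\maketitle

\section{Introduction}

Denote by $\PW_1^1(\mathbb R^d)$ the space of integrable functions of spherical
exponential type at most~$1$, that is, of continuous functions in
$L^1(\mathbb R^d)$ whose Fourier transform vanishes outside the unit ball. The
sharp Nikolskii constant $\mathcal C_d$ and its normalized version are defined
by
\begin{equation}\label{eq:problem}
\mathcal C_d^{-1}=\inf\bigl\{\|F\|_1\colon F\in\PW_1^1(\mathbb R^d),\
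F(0)=1\bigr\},\quad
\Ld(d)=\frac{(2\pi)^d}{v_d}\,\mathcal C_d,
\end{equation}
where $v_d=\pi^{d/2}/\Gamma(d/2+1)$ is the volume of the unit ball.

Dai, Gorbachev, and Tikhonov \cite{Da21} showed that
\[
2^{-d}\le\Ld(d)\le\bigl(\sqrt{2/e}\,\bigr)^{d(1+o(1))}.
\]
The exact asymptotics was found by Gorbachev \cite{Go26b}. Our purpose is to
prove his theorem by a simpler method.

\begin{thm}\label{thm:main}
One has
\[
\lim_{d\to\infty}2^d\Ld(d)=\frac\pi2.
\]
\end{thm}

The method also gives a remainder in the upper estimate:
\begin{equation}\label{eq:upper}
2^d\Ld(d)\le\frac\pi2+O\bigl(d^{-1/3}(\log d)^{4/3}\bigr).
\end{equation}
It is conjectured in \cite{Go26b} that the true second term is
$-c_*d^{-1/3}$ with $c_*>0$. We do not address this conjecture.

Problem \eqref{eq:problem} has a unique radial extremal function
$\varphi_d(|x|)$, and the zeros $\pm\tau_{d,n}$, $n\ge1$, of its profile
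$\varphi_d$ are real and simple; see \cite{Da21,Gon26}. Their limiting
distribution was also determined in \cite{Go26b}. It plays no part in our proof
of Theorem~\ref{thm:main}, and we recover it at the end as a consequence.

\begin{thm}\label{thm:zeros}
In the sense of vague convergence of measures on $(0,\infty)$,
\[
\frac1d\sum_{n\ge1}\delta_{\tau_{d,n}/d}\to
\frac1\pi\,\sqrt{(1-x^{-2})_+}\,dx,\quad d\to\infty.
\]
\end{thm}

The lower estimate in \cite{Go26b} uses a combination of Bessel functions with
binomial coefficients and Olver's uniform Airy expansion. We keep two of its
ideas, Debye's formula and the averaging of $|\!\cos|$, but apply them to
products $J_{d/2-m}J_{d/2+m}$. The product with $m=0$ gives the known extremal
function of the problem for nonnegative functions \cite{Da20} and the bound
$2^{-d}$. Averaging over $m$ removes the nonoscillating part of these products
and gains the factor $\pi/2$. An exact $L^2$ norm replaces all estimates at the
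turning point.

The upper estimate in \cite{Go26b} rests on the differential equation for
$\varphi_d$ from \cite{Go26} (see also \cite{Gon26}), a comparison of its zeros
with Bessel zeros, and the asymptotics of several infinite products. We replace
all of this by a duality argument in the variable $s=\sqrt{x^2-R^2}$, with $R$
slightly larger than~$d$. This substitution is a classical way of treating
functions of exponential type on two rays. Square waves are equally classical
in $L^1$ approximation; the closest weighted version known to us is due to
Littmann and Spanier \cite{LS16}. There the wave is built from a
Hermite--Biehler function and annihilates the whole space. Here it is built
from a function with a pole, which produces the value at the origin. Our choice
of phase was suggested by the Debye phase and by the limiting measure found in
\cite{Go26b}.

\subsection*{Notation and reduction to one variable}
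Let $\mathcal E_d$ be the class of even entire functions $f\not\equiv0$ such
that
\[
|f(z)|\le C_fe^{|\Im z|}\quad(z\in\mathbb C),\quad
I(f)=\int_0^\infty|f(x)|x^{d-1}\,dx<\infty.
\]
If $z\in\mathbb C^n$ and $\zeta^2=z_1^2+\dots+z_n^2$, then
\begin{equation}\label{eq:Im}
|\Im\zeta|\le|\Im z|,
\end{equation}
because
$2(\Im\zeta)^2=|\zeta^2|-\Re\zeta^2\le\sum_j(|z_j^2|-\Re z_j^2)=2|\Im z|^2$.
By \eqref{eq:Im} and the Paley--Wiener--Schwartz theorem, $f(|x|)$ belongs to
$\PW_1^1(\mathbb R^d)$ for every $f\in\mathcal E_d$, and its norm is
$dv_dI(f)$. Conversely, by Fourier inversion, every nonzero radial function in
$\PW_1^1(\mathbb R^d)$ has this form. Averaging over the orthogonal group
preserves $F(0)$ and does not increase $\|F\|_1$. Hence
\begin{equation}\label{eq:reduction}
2^d\Ld(d)=A_d\sup_{f\in\mathcal E_d}\frac{|f(0)|}{I(f)},\quad
A_d=\frac{4^d\,\Gamma(d/2+1)^2}{d}
=\pi\Bigl(\frac{2d}e\Bigr)^d\bigl(1+O(d^{-1})\bigr),
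\end{equation}
where the last equality is Stirling's formula.

\section{Lower estimate}

The aim of this section is the inequality
\begin{equation}\label{eq:lower}
\liminf_{d\to\infty}2^d\Ld(d)\ge\frac\pi2.
\end{equation}
Throughout the section $\nu=d/2$, and $N\ge1$ is an integer that stays fixed as
$d\to\infty$.

\subsection{An admissible function}
For $\nu>N$, put
\[
S(t)=\frac1N\sum_{m=1}^NJ_{\nu-m}(t)J_{\nu+m}(t),\quad
f(x)=\Bigl(\frac4x\Bigr)^dS\Bigl(\frac x2\Bigr).
\]
For $\mu>0$, the function $\Gamma(\mu+1)(2/z)^\mu J_\mu(z)$ is even and entire,
equals $1$ at the origin, and is at most $e^{|\Im z|}$ in modulus
\cite[10.14.4]{DLMF}. Moreover \cite[10.22.57]{DLMF},
\begin{equation}\label{eq:L2}
\int_0^\infty J_\mu(t)^2\,\frac{dt}t=\frac1{2\mu}.
\end{equation}
It follows that $f\in\mathcal E_d$, with
\[
f(0)=\frac1N\sum_{m=1}^N\frac1{\Gamma(\nu-m+1)\Gamma(\nu+m+1)}
=\frac{1+o(1)}{\Gamma(\nu+1)^2},\quad
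I(f)=4^d\int_0^\infty|S(t)|\,\frac{dt}t.
\]
Thus \eqref{eq:reduction} gives
\begin{equation}\label{eq:lower-S}
2^d\Ld(d)\ge(1+o(1))\biggl(2\nu\int_0^\infty|S(t)|\,\frac{dt}t\biggr)^{-1}.
\end{equation}

\subsection{Debye's formula}
We need this classical formula \cite[10.19.6]{DLMF} with a shifted order. Put
\[
\psi=\nu(\tan\beta-\beta)-\frac\pi4.
\]

\begin{lem}\label{lem:Debye}
Fix $m\in\mathbb Z$ and a compact interval $K\subset(0,\pi/2)$. Then, as
$\nu\to\infty$, uniformly for $\beta\in K$,
\[
J_{\nu+m}(\nu\sec\beta)=\sqrt{\frac2{\pi\nu\tan\beta}}\,
\bigl(\cos(\psi-m\beta)+o(1)\bigr).
\]
\end{lem}

\begin{proof}
Schl\"afli's representation \cite[10.9.6]{DLMF}, whose second integral is at
most $1/(\nu+m)$, gives
\[
J_{\nu+m}(\nu\sec\beta)=\frac1\pi\Re\int_0^\pi
e^{i\nu(\sec\beta\sin\alpha-\alpha)}e^{-im\alpha}\,d\alpha+O(\nu^{-1}).
\]
The only stationary point of $\sec\beta\sin\alpha-\alpha$ on $[0,\pi]$ is
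$\alpha=\beta$. The value there is $\tan\beta-\beta$, and the second derivative
is $-\tan\beta$. For $\beta\in K$, this point is uniformly nondegenerate and
stays away from the endpoints. By the method of stationary phase
\cite[Sec.~7.7]{Ho90}, the integral equals
$\sqrt{2\pi/(\nu\tan\beta)}\,e^{i(\psi-m\beta)}+O(\nu^{-1})$, uniformly on~$K$.
\end{proof}

We also use periodic averaging. If $P$ is a continuous $\pi$-periodic function
with mean value $\overline P$, and $w\in C(K)$, then
\begin{equation}\label{eq:average}
\int_KP(\psi)w(\beta)\,d\beta\to\overline P\int_Kw(\beta)\,d\beta,
\quad\nu\to\infty.
\end{equation}
Indeed, $(\tan\beta-\beta)'=\tan^2\beta>0$ on $K$, so we may take
$\tan\beta-\beta$ as a new variable. The claim is then clear for step weights,
and follows for continuous weights by approximation.

\subsection{Estimate of the $L^1$ norm}

\begin{lem}\label{lem:norm}
For every $N\ge1$,
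\[
\limsup_{\nu\to\infty}\,2\nu\int_0^\infty|S(t)|\,\frac{dt}t
\le\frac2\pi+\frac1{\sqrt{2N}}.
\]
\end{lem}

\begin{proof}
Let $0<\delta<\pi/4$, $K=[\delta,\pi/2-\delta]$, and
$T=\{\nu\sec\beta\colon\beta\in K\}$. For $t=\nu\sec\beta$ we have
$dt/t=\tan\beta\,d\beta$. By Lemma~\ref{lem:Debye}, uniformly on $K$ and for
$|m|\le N$,
\begin{align}
\label{eq:square}
2\nu J_{\nu+m}(t)^2\tan\beta
&=\frac2\pi\bigl(1+\cos(2\psi-2m\beta)\bigr)+o(1),\\
\label{eq:product}
2\nu S(t)\tan\beta
&=\frac2\pi\bigl(\cos2\psi+D_N(\beta)\bigr)+o(1),\quad
D_N(\beta)=\frac1N\sum_{m=1}^N\cos2m\beta.
\end{align}

Consider first the set $T^c=(0,\infty)\setminus T$. By \eqref{eq:square} and
\eqref{eq:average},
\[
2\nu\int_TJ_{\nu+m}(t)^2\,\frac{dt}t\to\frac2\pi\,|K|=1-\frac{4\delta}\pi.
\]
By \eqref{eq:L2}, the same expression with $(0,\infty)$ in place of $T$ tends
to~$1$. So the contribution of $T^c$ tends to $4\delta/\pi$. Since
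$2|J_{\nu-m}J_{\nu+m}|\le J_{\nu-m}^2+J_{\nu+m}^2$, we obtain
\[
\limsup_{\nu\to\infty}\,2\nu\int_{T^c}|S(t)|\,\frac{dt}t\le\frac{4\delta}\pi.
\]

On $T$ we use \eqref{eq:product} and \eqref{eq:average} with
$P(\psi)=|\!\cos2\psi|$, whose mean is $2/\pi$:
\[
\limsup_{\nu\to\infty}\,2\nu\int_T|S(t)|\,\frac{dt}t
\le\frac2\pi+\frac2\pi\int_0^{\pi/2}|D_N(\beta)|\,d\beta
\le\frac2\pi+\frac1{\sqrt{2N}}.
\]
The last step follows from the Cauchy--Schwarz inequality and the orthogonality
of the functions $\cos2m\beta$ on $(0,\pi/2)$. Add the two estimates and let
$\delta\downarrow0$.
\end{proof}

\subsection{Completion of the lower estimate}
By \eqref{eq:lower-S} and Lemma~\ref{lem:norm},
\[
\liminf_{d\to\infty}2^d\Ld(d)\ge\Bigl(\frac2\pi+\frac1{\sqrt{2N}}\Bigr)^{-1}.
\]
Since $N$ is arbitrary, \eqref{eq:lower} follows.

\section{Upper estimate}

In this section $d\ge2$, $R>0$, and $f\in\mathcal E_d$ is arbitrary.

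\subsection{Passage to the upper half-plane}
Since $f$ is even, the function
\[
g(s)=f\bigl(\sqrt{s^2+R^2}\,\bigr)
\]
is even and entire, and $g(iR)=f(0)$. By \eqref{eq:Im},
$|g(s)|\le C_fe^{|\Im s|}$. Put
\[
h(s)=s(R-is)^{d-2}e^{is}g(s),\quad b(s)=\frac{R-is}{R+is},
\]
and, for real $s$,
\[
u(s)=s(s^2+R^2)^{d/2-1}g(s),\quad \theta(s)=s-d\arctan\frac sR.
\]
The functions $u$ and $\theta$ are odd. Since $\arg(R-is)=-\arctan(s/R)$, on
the real line we have
\begin{equation}\label{eq:phase}
hb=ue^{i\theta},\quad e^{2is}b^d=e^{2i\theta},\quad |b|=1.
\end{equation}
The substitution $x=\sqrt{s^2+R^2}$ gives, for the norms in $L^1(\mathbb R)$,
\begin{equation}\label{eq:norm}
\|h\|_1=\|u\|_1=2\int_R^\infty|f(x)|x^{d-1}\,dx\le2I(f).
\end{equation}

Thus $e^{-is}h(s)$ is an integrable entire function of exponential type at
most~$1$. By the Paley--Wiener theorem, the continuous function $\widehat h$ is
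supported in $[0,2]$. Therefore $h$ belongs to the Hardy space $H^1$ of the
upper half-plane and is the Poisson integral of its values on $\mathbb R$. In
particular \cite[Ch.~VI]{Ko98}, for $y>0$,
\begin{gather}
\label{eq:Poisson}
\int_{\mathbb R}|h(\sigma+iy)|\,d\sigma\le\|h\|_1,\quad
|h(\sigma+iy)|\le\frac{\|h\|_1}{\pi y},\\
\label{eq:Cauchy}
\int_{\mathbb R}h(s)\,ds=0,\quad
\int_{\mathbb R}\frac{h(s)}{s-iR}\,ds=2\pi i\,h(iR).
\end{gather}
Also, by the Riemann--Lebesgue lemma, $h(s)\to0$ as $|\Re s|\to\infty$,
uniformly in every horizontal strip of finite width.

\subsection{Harmonics of the square wave}
For $k\ge0$, put
\[
c_k=\int_{\mathbb R}u(s)\sin\bigl((2k+1)\theta(s)\bigr)\,ds.
\]

\begin{lem}\label{lem:harmonics}
We have
\begin{equation}\label{eq:c0}
c_0=\pi(2R)^de^{-R}f(0).
\end{equation}
If $0<\varepsilon\le1/2$ and $R=d(1+\varepsilon^2)$, then
\begin{equation}\label{eq:ck}
|c_k|\le3e^{-kd\varepsilon^3}\|u\|_1,\quad k\ge1.
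\end{equation}
\end{lem}

\begin{proof}
The function $u\cos((2k+1)\theta)$ is odd, so \eqref{eq:phase} gives
\begin{equation}\label{eq:ck-integral}
ic_k=\int_{\mathbb R}ue^{i(2k+1)\theta}\,ds
=\int_{\mathbb R}h(s)b(s)\bigl(e^{2is}b(s)^d\bigr)^k\,ds.
\end{equation}
Take $k=0$. Since $b(s)=-1-2iR/(s-iR)$, it follows from \eqref{eq:Cauchy} that
\[
ic_0=4\pi R\,h(iR)=4\pi R\cdot iR\,(2R)^{d-2}e^{-R}f(0),
\]
which is \eqref{eq:c0}.

Now let $k\ge1$. The function $b$ is holomorphic and bounded in the strip
$0\le\Im s\le\varepsilon R$, so the integral in \eqref{eq:ck-integral} can be
moved to the line $s=\sigma+i\varepsilon R$. On this line,
\[
|b(s)|=\Bigl|\frac{(1+\varepsilon)R-i\sigma}{(1-\varepsilon)R+i\sigma}\Bigr|
\le\frac{1+\varepsilon}{1-\varepsilon}\le3.
\]
Moreover, for $\varepsilon\le1/2$,
\[
\log\frac{1+\varepsilon}{1-\varepsilon}
\le2\varepsilon+\frac{2\varepsilon^3}{3(1-\varepsilon^2)}
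\le2\varepsilon+\varepsilon^3.
\]
Hence, on the same line,
\[
\log\bigl|e^{2is}b(s)^d\bigr|
\le-2\varepsilon d(1+\varepsilon^2)+d(2\varepsilon+\varepsilon^3)
=-d\varepsilon^3.
\]
The first inequality in \eqref{eq:Poisson} now gives \eqref{eq:ck}.
\end{proof}

\subsection{Completion of the upper estimate}
Let $0<\varepsilon\le1/2$ and $R=d(1+\varepsilon^2)$. The Fourier series
\[
\frac\pi4\,\sign\sin\theta=\sum_{k=0}^\infty\frac{\sin((2k+1)\theta)}{2k+1}
\]
converges everywhere and has uniformly bounded partial sums. Multiplying by $u$
and integrating term by term, we get
\[
\biggl|\,\sum_{k=0}^\infty\frac{c_k}{2k+1}\biggr|\le\frac\pi4\,\|u\|_1.
\]
By Lemma~\ref{lem:harmonics} and \eqref{eq:norm},
\[
\pi(2R)^de^{-R}|f(0)|
\le\biggl(\frac\pi4+\sum_{k=1}^\infty e^{-kd\varepsilon^3}\biggr)\|u\|_1
\le\Bigl(\frac\pi2+\frac2{e^{d\varepsilon^3}-1}\Bigr)I(f).
\]
Since $\log(1+\varepsilon^2)\ge\varepsilon^2-\varepsilon^4/2$, we also have
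$(2R)^de^{-R}\ge(2d/e)^de^{-d\varepsilon^4/2}$. Therefore \eqref{eq:reduction}
yields
\[
2^d\Ld(d)\le\bigl(1+O(d^{-1})\bigr)\,e^{d\varepsilon^4/2}
\Bigl(\frac\pi2+\frac2{e^{d\varepsilon^3}-1}\Bigr).
\]
For large $d$, choose $\varepsilon=(d^{-1}\log d)^{1/3}$. Then
$e^{d\varepsilon^3}=d$ and $d\varepsilon^4=d^{-1/3}(\log d)^{4/3}$, and we
obtain \eqref{eq:upper}. Estimates \eqref{eq:lower} and \eqref{eq:upper} prove
Theorem~\ref{thm:main}.

\section{Limiting distribution of zeros}

It remains to derive Theorem~\ref{thm:zeros}, which we do by a standard
argument from potential theory. Translation invariance of the norm in
\eqref{eq:problem} gives $|\varphi_d|\le1$ on $\mathbb R$, and hence
$|\varphi_d(z)|\le e^{|\Im z|}$. So the subharmonic functions
\[
U_d(z)=d^{-1}\log|\varphi_d(d\cdot z)|
\]
satisfy $U_d(z)\le|\Im z|$ and $U_d(0)=0$.

In the domain $\Omega=\mathbb C\setminus\{x\in\mathbb R\colon|x|\ge1\}$, let
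$w=\sqrt{1-z^2}$ with $\Re w>0$. Apply the second inequality in
\eqref{eq:Poisson} and estimate \eqref{eq:norm} with $f=\varphi_d$ and $R=d$,
at the point $s=id\cdot w$:
\[
d^{d-1}|w|\,|1+w|^{d-2}e^{-d\Re w}|\varphi_d(d\cdot z)|
\le\frac{2I(\varphi_d)}{\pi d\Re w}.
\]
By \eqref{eq:reduction} and Theorem~\ref{thm:main},
$I(\varphi_d)^{1/d}\sim2d/e$. Consequently, locally uniformly in $\Omega$,
\[
U_d(z)\le U_*(z)+o(1),\quad U_*(z)=\Re\Bigl(w-1-\log\frac{1+w}2\Bigr).
\]

By the compactness theorem for subharmonic functions
\cite[Theorem~4.1.9]{Ho90}, every subsequence of $(U_d)$ has a further
subsequence that converges in $L^1_{\mathrm{loc}}(\mathbb C)$ to a subharmonic
function $U$ with $U(0)\ge0$. In $\Omega$, the function $U_*$ is harmonic,
$U\le U_*$, and $U_*(0)=0$. The maximum principle gives $U=U_*$ in $\Omega$.
Thus $U_d\to U_*$ in $L^1_{\mathrm{loc}}(\mathbb C)$, and the positive measures
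\[
\frac1{2\pi}\,\Delta U_d
=\frac1d\sum_{n\ge1}\bigl(\delta_{\tau_{d,n}/d}+\delta_{-\tau_{d,n}/d}\bigr)
\]
converge vaguely to $(2\pi)^{-1}\Delta U_*$.

The function $U_*$ extends continuously to $\mathbb C$, and
$U_*(\bar z)=U_*(z)$. The derivative of $w-\log(1+w)$ with respect to $z$ is
$(w-1)/z$, which is bounded on bounded subsets of $\Omega$. Hence
$(2\pi)^{-1}\Delta U_*$ is carried by the two rays $|x|\ge1$, where its density
is
\[
\frac1\pi\,\partial_yU_*(x+i0)=\frac1\pi\,\sqrt{1-x^{-2}}.
\]
Theorem~\ref{thm:zeros} follows.

\end{document}
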